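\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{Vacuum Walker metrics with irreducible Killing tensors of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ricci-flat Lorentzian four-manifolds with irreducible Killing tensors of any
prescribed rank $k\geq 3$ are constructed. From dimension five on, the algebra of
Killing tensors of a Ricci-flat or symmetric Lorentzian manifold need not be
finitely generated.
\end{abstract}

\begin{enumerate}
\item[] \underline{\bf 2020 M. S. C.:} 53C50, 83C20, 37J35, 13A30
\item[] \underline{\bf Key words:} Killing tensor, Walker metric, vacuum
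spacetime, plane wave, symbolic Rees algebra.
\end{enumerate}

\section{Introduction}

The geodesic equations of a pseudo-Riemannian manifold $(M,g)$ are usually
integrated by means of conserved quantities which are polynomial in the momenta.
A \emph{Killing tensor of rank $k$} is a function on $T^*M$ which is a homogeneous
polynomial of degree $k$ on each fibre and is constant along geodesics. Killing
vector fields give those of rank one, the metric gives one of rank two, and all of
them together span a graded algebra. A Killing tensor of rank $k\geq 3$ is
\emph{irreducible} if it is not a sum of products of Killing tensors of lower rank.

In general relativity the basic example of a hidden symmetry is Carter's tensor
of rank two on the Kerr spacetime \cite{Ca}. It leads to the following problem:
\emph{does some four-dimensional Lorentzian solution of the vacuum Einstein
equations have an irreducible Killing tensor of rank greater than two?}

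Examples exist when one of the requirements is dropped. Lorentzian metrics which are not
Ricci flat were given in \cite{GHKW} and \cite{Ga}. Cariglia and Galajinsky
\cite{CG} found Ricci-flat metrics with irreducible tensors of ranks three and
four, but in signatures $(2,2)$, $(2,3)$ and $(2,4)$. The Lorentzian vacuum
problem is discussed in \cite{CG} and \cite{FG}. Nonexistence results in low ranks
are known for the Zipoy--Voorhees metric \cite{KM}, for Weyl's class \cite{Vo} and
for generic conformally flat pp-waves \cite{KS}. Tensors of rank two on pp-waves
were studied in \cite{KT}. To our knowledge, no Lorentzian vacuum example of
higher rank has appeared in dimension four.

A second question, in the spirit of Hilbert's fourteenth problem, is whether the
algebra of Killing tensors of a given metric is always finitely generated. In
constant curvature it is generated in rank one \cite{Th}, while on some Riemannian
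symmetric spaces further generators are needed \cite{MN}. We know of no metric for
which infinitely many generators have been shown to be necessary. Both questions
are answered by the following result.

\bigskip

\noindent{\bf Main Theorem}
{\em
\begin{enumerate}
\item[(i)] For every $k\geq 3$ there is a rational number $c>0$ such that the
geodesically complete Ricci-flat metric
\begin{equation}\label{main1}
2\,du\,dv+c\,\frac{x_1^2-x_2^2}{(1+u^2)^2}\,du^2+dx_1^2+dx_2^2
\end{equation}
on $\R^4$ has an irreducible Killing tensor of rank $k$.

\item[(ii)] The Ricci-flat metric
\begin{equation}\label{main2}
2\,du\,dv-\frac{x_1^2-x_2^2}{(x_1^2+x_2^2)^2}\,du^2
+(x_1^2+x_2^2)^2(dx_1^2+dx_2^2),\qquad x_2>0,
\end{equation}
has a Killing tensor of rank four which is irreducible and, moreover, functionally
independent of all Killing tensors of lower rank.

\item[(iii)] For every $n\geq 5$ there are a geodesically complete Ricci-flat
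Lorentzian metric and a symmetric Lorentzian metric on $\R^n$, each of which has
irreducible Killing tensors of infinitely many ranks. Their algebras of Killing
tensors are not finitely generated.
\end{enumerate}
The assertions about Killing tensors remain true on every connected open subset.
}

\bigskip

Three known results are used in the proof.

\medskip
\noindent{\bf Fact A.} \cite{Wo}, \cite{HTY}
Killing tensors of a fixed rank correspond to the parallel sections of a natural
linear connection on a vector bundle. Hence, on a connected manifold, they form a
finite-dimensional space. If the metric is analytic they are analytic, and if in
addition the manifold is simply connected, those defined on a connected open
subset extend uniquely to the whole manifold.

\medskip
\noindent{\bf Fact B.} \cite{Th}
Every Killing tensor on a connected open subset of the Euclidean plane is a
polynomial in the two linear momenta and the angular momentum.

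\medskip
\noindent{\bf Fact C.} \cite{GNW} (see also \cite{GK})
Let $I_m\subset\C[X_1,X_2,X_3]$ be the ideal of polynomials vanishing to order at
least $m$ at every point of the curve $t\mapsto(t^{25},t^{29},t^{72})$. Then the
algebra $\bigoplus_{m\geq 0}I_mT^m$ is not finitely generated.

\medskip

In Fact C, the Zariski--Nagata theorem identifies $I_m$ with the $m$-th symbolic
power of the ideal of the curve, which is the language of \cite{GNW}. The use of
symbolic powers to defeat finite generation goes back to Rees \cite{Re}.

We work with Walker metrics, as in the description of Osserman metrics by D\'{\i}az-Ramos,
Garc\'{\i}a-R\'{\i}o and V\'azquez-Lorenzo \cite{DGV}. They solve an overdetermined
system in Walker coordinates, adapted to a parallel null distribution, by first
showing that the unknowns are polynomial in the coordinates along the null leaves.
A similar polynomiality holds for the Killing equation of certain Lorentzian Walker metrics. In \S 2
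it gives all Killing tensors of a family of plane waves, and their algebra turns
out to be governed by the symbolic powers of a toric ideal. In \S 3 we deduce (i)
and (iii), and prove (ii) by a similar reduction.

\section{Killing tensors of Lorentzian Walker metrics}

We allow Killing tensors to have complex coefficients and write $\cK$ for the
resulting algebra. This does no harm: a real tensor is irreducible over $\R$ if
and only if it is so over $\C$, and the real or the imaginary part of an
irreducible complex tensor is irreducible.

\subsection{Canonical coordinates and geodesics}

All metrics below have the canonical form of Brinkmann and Walker \cite{Br},
\cite{Wa}
\begin{equation}\label{walker}
g=2\,du\,dv+H(u,x)\,du^2+g_0,
\end{equation}
where $g_0$ is a flat Riemannian metric in the variables $x=(x_1,\dots,x_d)$.
The vector field $\partial_v$ is null and parallel. The Ricci tensor is
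$-\frac12(\Delta_0H)\,du^2$, so $g$ is Ricci flat exactly when $H$ is harmonic in
$x$.

Denote by $p_u$, $w$ and $p=(p_1,\dots,p_d)$ the momenta conjugate to $u$, $v$ and
$x$. The geodesic flow is the Hamiltonian flow of $G/2$, where
\[
G=2wp_u-Hw^2+g_0^{-1}(p,p).
\]
Both $w$ and $G$ are conserved, and $\dot u=w$.

For the rest of this section we consider the \emph{plane waves} on $\R^{d+2}$ with
\begin{equation}\label{plane}
g_0=\sum_j dx_j^2,\qquad H=\sum_j A_j(u)\,x_j^2 .
\end{equation}
Their geodesics satisfy
\begin{equation}\label{geod}
\dot u=w,\qquad \dot v=p_u-Hw,\qquad \dot x_j=p_j,\qquad \dot p_j=w^2A_jx_j .
\end{equation}
The equations for $x$ are linear, and $p_u$ and $v$ are then found by quadratures.
Thus plane waves are geodesically complete.

Choose complex solutions of $\varphi_j''=A_j\varphi_j$ with linearly independent
real and imaginary parts, and put
\begin{equation}\label{integrals}
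a_j=\varphi_jp_j-w\varphi_j'x_j,\qquad b_j=\overline{a_j},\qquad
J=w(2vw+x\cdot p)-uG .
\end{equation}
By (\ref{geod}), $\dot a_j=0$ and $\frac{d}{ds}(2vw+x\cdot p)=G$. So $a_j$ and $b_j$
are Killing tensors of rank one, and $J$ is one of rank two. They are all well
known; for $J$ see \cite{Ko}, \cite{KT}.

\subsection{Reduction to a divisibility problem}

If a function $F\neq0$ on $T^*M$ is polynomial in the momenta, let $\ord F$ be the
largest $m$ such that $F/w^m$ is still polynomial in the momenta. Put
$\ord 0=\infty$.

\begin{theorem}\label{th:general}
For a plane wave {\rm(\ref{plane})}, the functions $w,a_j,b_j,G,J$ are
algebraically independent. With $S=\C[a,b,G,J]$ one has
\[
\cK=\bigoplus_{m\in\Z}\{F\in S:\ \ord F\geq m\}\,w^{-m}.
\]
\end{theorem}

\noindent{\bf Proof.}
Every element of the right-hand side is polynomial in the momenta and is conserved
on the dense set $w\neq0$, so it lies in $\cK$. Conversely, let $K$ be a Killing
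tensor of rank $k$.

\medskip
\noindent\emph{Step 1: the coefficients of $K$ are polynomial in $(v,x)$.}
The maps $h_s(u,v,x)=(u,e^{2s}v,e^sx)$ are homotheties. They preserve the space of
Killing tensors of rank $k$, and they multiply each monomial in the momenta by a
constant. By Fact A, the coefficients of all these tensors span a
finite-dimensional space of functions which is invariant under $h_s$. For $f$ in
this space we therefore have a finite expansion
$f\circ h_s=\sum s^le^{\mu s}f_{l\mu}$.

Apply $\partial=\partial_v^{\alpha_0}\partial_x^{\alpha}$, where
$\nu=2\alpha_0+|\alpha|$ exceeds the real parts of all the exponents $\mu$. This gives
\[
(\partial f)\circ h_s=\sum s^le^{(\mu-\nu)s}\,\partial f_{l\mu}.
\]
At each point, the left side is bounded as $s\to-\infty$. The right side is an
exponential polynomial whose exponents have negative real part, so it can be
bounded only if it vanishes. Hence $\partial f=0$ for all large $\nu$.

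\medskip
\noindent\emph{Step 2: $K\in S[w,w^{-1}]$.}
On the hypersurface $u=0$, the pair $(a_j,b_j)$ is obtained from $(p_j,wx_j)$ by an
invertible constant matrix. Moreover
\[
p_u=\frac{G+Hw^2-|p|^2}{2w},\qquad v=\frac{J-w\,x\cdot p}{2w^2}
\]
there. So on $u=0$ the rings $\C[v,x,p_u,p,w^{\pm1}]$ and $\C[a,b,G,J,w^{\pm1}]$
coincide. Both are written with $2d+3$ variables, which proves the algebraic
independence.

By Step 1, $K=\sum_mF_mw^{-m}$ on $\{u=0,\ w\neq0\}$ for some $F_m\in S$. Both sides
are conserved, and every geodesic with $w\neq0$ meets $u=0$. So the equality holds
wherever $w\neq0$.

\medskip
\noindent\emph{Step 3: the powers of $w$ separate.}
For $t>0$, the substitution
\[
(u,v,x;\,p_u,w,p)\longmapsto(u,t^2v,tx;\,tp_u,t^{-1}w,p)
\]
fixes $a_j$, $b_j$, $G$ and $J$, and it preserves polynomiality in the momenta.
Therefore $\sum_mt^mF_mw^{-m}$ is polynomial in the momenta for every $t>0$. The
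same is then true of each summand, that is, $\ord F_m\geq m$.
$\hfill\square$

\subsection{Explicit form for resonant waves}

Fix positive integers $\omega_1,\dots,\omega_d$ and set
\[
\kappa=\Big(\frac1d\sum_j\omega_j^2\Big)^{1/2},\qquad \lambda_j=\frac{\omega_j}{\kappa},
\qquad r=\sqrt{1+u^2},\qquad \theta=\arctan u .
\]
We consider two plane waves, with the following solutions $\varphi_j$:
\begin{align}
A_j&=\frac{1-\lambda_j^2}{(1+u^2)^2}, &\varphi_j&=r\,e^{i\lambda_j\theta};
\label{vac}\\
A_j&=-\omega_j^2, &\varphi_j&=e^{i\omega_ju}. \label{cw}
\end{align}
The first is Ricci flat, because $\sum\lambda_j^2=d$. For $d=2$ this profile is
known for its extra conformal symmetry \cite{AP}. The second is a Cahen--Wallach
symmetric space \cite{CW}.

In both cases
\begin{equation}\label{ab}
a_j=\tau^{\omega_j}(q_j-iw\xi_j),\qquad b_j=\tau^{-\omega_j}(q_j+iw\xi_j).
\end{equation}
Here
\[
\tau=e^{i\theta/\kappa},\qquad q_j=rp_j-\frac{uwx_j}{r},\qquad
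\xi_j=\frac{\lambda_jx_j}{r}
\]
for (\ref{vac}), while $\tau=e^{iu}$, $q_j=p_j$ and $\xi_j=\omega_jx_j$ for
(\ref{cw}). We use $(u,v,\xi;p_u,w,q)$ as coordinates on $T^*M$.

Let $B=\C[a,b]$. Substituting (\ref{ab}) into $f\in B$ gives
\[
f=\sum_{m\geq0}w^mf^{[m]}(\tau,q,\xi),
\]
where $f^{[m]}\in\C[\tau^{\pm1},q,\xi]$ is homogeneous of degree $m$ in $\xi$. Put
$f^{[m]}=0$ for $m<0$. Since $\tau$ takes infinitely many values, $\ord f$ is the
least $m$ with $f^{[m]}\neq0$. Define
\[
\fq_m=\{f\in B:\ \ord f\geq m\},\qquad \cR=\bigoplus_{m\in\Z}\fq_mw^{-m}\subset\cK .
\]

For each fixed $\tau\in\C^*$, formula (\ref{ab}) is a linear isomorphism
$(q,w\xi)\mapsto(a,b)$ of $\C^{2d}$. So $f\in\fq_m$ if and only if, for every $\tau$,
$f$ vanishes to order at least $m$ along the image of the subspace $\xi=0$. In
other words,
\begin{equation}\label{order}
f\in\fq_m\iff f\text{ vanishes to order at least $m$ at every point of }V,
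\end{equation}
where
\[
V=\{(a,b):\ a_j=\tau^{\omega_j}q_j,\ b_j=\tau^{-\omega_j}q_j,\ \tau\in\C^*,\ q\in\C^d\}.
\]
By continuity, it is enough to check (\ref{order}) where all $q_j\neq0$.

Finally, let $N=\sum_j a_j b_j$. For the metric (\ref{vac}) we have
$N=r^2G-2w\big(r^2p_u+u\,x\cdot p-\frac12w|x|^2\big)$, as follows from (\ref{ab}).
Together with (\ref{integrals}), this gives
\begin{equation}\label{relation}
J^2+G^2-GN=wK_3,
\end{equation}
where
\[
K_3=w(2vw+x\cdot p)^2+G\big(2r^2p_u-(|x|^2+4uv)\,w\big).
\]
Thus $K_3$ is a Killing tensor of rank three.

\begin{theorem}\label{th:resonant}
The algebras of Killing tensors of the two waves are as follows.
\begin{enumerate}
\item[(a)] For the metric {\rm(\ref{vac})} with $\kappa$ irrational, $\cK$ is a free
$\cR$-module with basis $K_3^{\,j}G^lJ^\varepsilon$, where $j,l\geq0$ and
$\varepsilon\in\{0,1\}$.
\item[(b)] For the metric {\rm(\ref{cw})}, $\cK$ is the polynomial ring $\cR[p_u,J]$.
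\end{enumerate}
In both cases there is a rank-preserving algebra homomorphism $\pi:\cK\to\cR$
which is the identity on $\cR$.
\end{theorem}

\noindent{\bf Proof.}
(a) The left side of (\ref{relation}) is monic of degree two in $J$. Hence every
$F\in S$ has a unique expansion
\[
F=\sum(wK_3)^jG^lJ^\varepsilon f_{jl\varepsilon},\qquad f_{jl\varepsilon}\in B,\quad
\varepsilon\in\{0,1\}.
\]
We claim that, for $F\neq0$,
\begin{equation}\label{min}
\ord F=m,\qquad\text{where}\quad m=\min\,(j+\ord f_{jl\varepsilon}).
\end{equation}
Clearly $w^m$ divides $F$. On $w=0$ we have
\[
K_3=2|q|^2p_u,\qquad G=|q|^2\cos^2\theta,\qquad J=-|q|^2\sin\theta\cos\theta .
\]
So the restriction of $F/w^m$ to $w=0$ equals
\begin{equation}\label{leading}
\sum 2^j(-1)^\varepsilon|q|^{2(j+l+\varepsilon)}\;p_u^{\,j}\cos^{2l}\!\theta\,
(\sin\theta\cos\theta)^\varepsilon\;f_{jl\varepsilon}^{[m-j]}(\tau,q,\xi).
\end{equation}
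The functions $\cos^{2l}\!\theta\,(\sin\theta\cos\theta)^\varepsilon$ are linearly
independent Laurent polynomials in $e^{2i\theta}$. Since $\kappa$ is irrational,
$e^{2i\theta}$ and $\tau=e^{i\theta/\kappa}$ are algebraically independent. Thus
(\ref{leading}) can vanish identically only if all $f_{jl\varepsilon}^{[m-j]}$
vanish, contrary to the choice of $m$. This proves (\ref{min}).

By (\ref{min}), $Fw^{-m}$ is polynomial in the momenta if and only if every
$f_{jl\varepsilon}w^{j-m}$ lies in $\cR$. With Theorem \ref{th:general}, this gives
the asserted basis. The homomorphism $S[w^{\pm1}]\to B[w^{\pm1}]$ which sets
$G=J=0$ also annihilates $K_3$, by (\ref{relation}). Its restriction to $\cK$ is
the required map $\pi$.

\medskip
(b) Now $G=N+2wp_u$, so $S$ has the $B$-basis $(wp_u)^jJ^l$. On $w=0$ we have
$J=-u|q|^2$, and the functions $u$ and $\tau=e^{iu}$ are algebraically independent.
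The argument above therefore gives
\[
\ord\sum(wp_u)^jJ^lf_{jl}=\min\,(j+\ord f_{jl}).
\]
Hence $\cK=\cR[p_u,J]$, and $\pi$ is obtained by setting $p_u=J=0$.
$\hfill\square$

\begin{remark}\label{re:product}\rm
A Killing tensor of $M$ is also one of the product $M\times\R^m$ with a Euclidean
space. Conversely, setting the extra coordinates and momenta equal to zero turns
Killing tensors of the product into Killing tensors of $M$. So an irreducible
Killing tensor of $M$ remains irreducible on $M\times\R^m$.
\end{remark}

\section{Proof of the Main Theorem}

Parts (i), (iii) and (ii) are proved, in this order, in the next three theorems.
All the metrics involved are analytic and are defined on simply connected
manifolds. The last sentence of the Main Theorem then follows from Fact A.

\begin{theorem}\label{th:four}
Let $d=2$, let $\omega_1<\omega_2$ be coprime, and assume that $\kappa$ is
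irrational. Then {\rm(\ref{vac})} is the metric {\rm(\ref{main1})} with
$c=(\omega_2^2-\omega_1^2)/(\omega_1^2+\omega_2^2)$, and its algebra of Killing
tensors is generated by $w$, $a_1$, $a_2$, $b_1$, $b_2$, $G$, $J$, $K_3$ and
\[
K=\frac1w\,\operatorname{Im}\big(a_1^{\omega_2}\,b_2^{\omega_1}\big).
\]
The tensor $K$ has rank $k=\omega_1+\omega_2-1$, and it is irreducible if $k\geq3$.
Every $k\geq3$ occurs in this way.
\end{theorem}

\noindent{\bf Proof.}
Put $\Pi=a_1^{\omega_2}b_2^{\omega_1}-b_1^{\omega_2}a_2^{\omega_1}=2iwK$. By
(\ref{ab}),
\[
\Pi=2iw\,q_1^{\omega_2-1}q_2^{\omega_1-1}(\omega_1q_1\xi_2-\omega_2q_2\xi_1)+O(w^3),
\]
so $\ord\Pi=1$.

The ideal $\fq_1$ is the kernel of the monomial map $a_j\mapsto\tau^{\omega_j}q_j$,
$b_j\mapsto\tau^{-\omega_j}q_j$. It is therefore spanned by differences of monomials
with the same image. The exponents of $(a_1,a_2,b_1,b_2)$ in two such monomials
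differ by an integer multiple of $(\omega_2,-\omega_1,-\omega_2,\omega_1)$, so their
difference is divisible by $\Pi$. Hence $\fq_1=(\Pi)$. Since $\ord$ is additive on
products, $\fq_m=(\Pi^m)$ for $m\geq0$, and
\[
\cR=\C[w,a_1,a_2,b_1,b_2,K].
\]
The list of generators now follows from Theorem \ref{th:resonant}(a).

Suppose that $K$ is a sum of products of Killing tensors of rank less than $k$.
Applying $\pi$, we may take all the factors in $\cR$. But the elements of $\cR$ of
rank less than $k$ lie in $B[w]$, and $K=\Pi/(2iw)$ does not. So $K$ is irreducible.

It remains to choose the frequencies for a given $k\geq3$. Write $s=(k+1)/2$ and take
\[
\begin{array}{lll}
k\text{ even}: &(\omega_1,\omega_2)=(s-\frac12,\,s+\frac12), &4\kappa^2=(k+1)^2+1,\\[0.05in]
k\equiv3\pmod 4:\quad &(\omega_1,\omega_2)=(s-1,\,s+1),\quad &\kappa^2=s^2+1,\\[0.05in]
k\equiv1\pmod 4: &(\omega_1,\omega_2)=(s-2,\,s+2), &\kappa^2=s^2+4 .
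\end{array}
\]
In each row the frequencies are coprime positive integers with sum $k+1$. The
integer in the last column lies strictly between two consecutive squares (in the
third row $s\geq3$). Thus $\kappa$ is irrational.
$\hfill\square$

\begin{theorem}\label{th:five}
Let $d=3$ and $(\omega_1,\omega_2,\omega_3)=(25,29,72)$. Then both the Ricci-flat
metric {\rm(\ref{vac})} and the symmetric metric {\rm(\ref{cw})} have irreducible
Killing tensors of infinitely many ranks. So do their products with Euclidean
spaces.
\end{theorem}

\noindent{\bf Proof.}
Here $\kappa^2=6650/3$ is not the square of a rational number, so Theorem
\ref{th:resonant} applies to both metrics.

Consider the substitution $a_j=X_j$, $b_j=1$. For $t\neq0$ the point
$(t^{\omega_1},t^{\omega_2},t^{\omega_3};1,1,1)$ lies in $V$: take $\tau^2=t$ and
$q_j=\tau^{\omega_j}$. By (\ref{order}) and continuity at $t=0$, the substitution
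maps $\fq_m$ into the ideal $I_m$ of Fact C.

This map is onto. Given $h\in I_m$, put
\[
f=(b_1b_2b_3)^{\deg h}\,h(a_1/b_1,\,a_2/b_2,\,a_3/b_3)\in B .
\]
At a point of $V$ with all $q_j\neq0$ we have $a_j/b_j=(\tau^2)^{\omega_j}$, so $f$
vanishes there to order at least $m$. Thus $f\in\fq_m$, and $f$ is mapped to $h$.

Sending $w^{-1}$ to $T$, we obtain surjective homomorphisms
\[
\cK\stackrel{\pi}{\longrightarrow}\cR\longrightarrow\bigoplus_{m\in\Z}I_mT^m,
\]
where $I_m=\C[X_1,X_2,X_3]$ for $m\leq0$.

Suppose that $\cK$ is finitely generated. Then the last algebra is generated by
finitely many homogeneous elements, of degree at most $e$ in $T$, say. For $m\geq1$
the ideal $I_m$ is then the sum of the products $I_{m_1}\cdots I_{m_s}$ with
$1\leq m_i\leq e$ and $\sum m_i\geq m$. The ideals $I_m$ decrease as $m$ grows, so
the products with $\sum m_i=m$ suffice. Hence $\bigoplus_{m\geq0}I_mT^m$ is
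generated by the $X_j$ and by finite generating sets of $I_1T,\dots,I_eT^e$. This
contradicts Fact C.

So $\cK$ is not finitely generated. Each of its graded pieces is
finite-dimensional, and therefore irreducible tensors occur in infinitely many
ranks. The claim about products follows from Remark \ref{re:product}.
$\hfill\square$

\medskip

We turn to the metric (\ref{main2}). Put $\varrho=x_1^2+x_2^2$ and
$z=(x_1+ix_2)^3/3$. Then $g_0=|dz|^2$ is flat and
$H=-\operatorname{Re}(x_1+ix_2)^{-2}$ is harmonic, so the metric is Ricci flat. We have
\[
G=2wp_u+E,\qquad E=\frac{p_1^2+p_2^2+w^2(x_1^2-x_2^2)}{\varrho^2},
\]
and $w$, $p_u$ and $E$ are conserved.

The field $Z=4u\partial_u+2v\partial_v+x_1\partial_{x_1}+x_2\partial_{x_2}$ satisfies
$\mathcal L_Zg=6g$. Its momentum therefore has derivative $3G$ along geodesics, and
\[
J=w\,(D+4up_u+2vw)-3uG,\qquad D=x_1p_1+x_2p_2,
\]
is a Killing tensor of rank two. From now on $J$ denotes this tensor.

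\begin{theorem}\label{th:independent}
With $L=x_1p_2-x_2p_1$, the function
\[
K_4=EL^2+2w^2\big(p_1^2+w^2x_1^2-E\varrho\,x_1^2\big)
\]
is a Killing tensor of rank four of the metric {\rm(\ref{main2})}. Every Killing
tensor of rank at most three is, on $w\neq0$, a function of $w$, $p_u$, $E$ and
$J$. The five functions $w,p_u,E,J,K_4$ are functionally independent.
\end{theorem}

\noindent{\bf Proof.}
\emph{Step 1: the tensor $K_4$.}
Let a prime denote $\varrho^2\,d/ds$. Along a geodesic,
\[
x_j'=p_j,\qquad p_1'=(2E\varrho-w^2)x_1,\qquad p_2'=(2E\varrho+w^2)x_2 .
\]
It follows that
\[
L'=2w^2x_1x_2,\qquad (p_1^2+w^2x_1^2-E\varrho\,x_1^2)'=-2Ex_1x_2L,
\]
and so $K_4'=0$. These are the equations of Garnier's oscillator \cite{Gar}, with the
energy $E$ in the role of a coupling constant. The passage from its quadratic
integral to $K_4$ is the coupling-constant metamorphosis of \cite{HGDR}, and we
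claim no novelty for the planar integrable system itself.

The functions $E$ and $K_4$ do not involve $u$, $v$ or $p_u$. Their parts of top
degree in $p$ are $E_0=|p|^2/\varrho^2$ and $E_0L^2$, which are independent. Since
$\partial_vJ=2w^2$, the five functions are independent.

For $w=1$, the variables $(x,p)$ evolve in the time $u$ under the Hamiltonian
$E/2$. We call this the \emph{reduced system}.

\medskip
\noindent\emph{Step 2: a time-independent integral of the reduced system, polynomial of
degree at most three in $p$, is a linear combination of $1$ and $E$.}
We work locally. Let $P$ and $\bar P$ be the momenta conjugate to $z$ and $\bar z$, and
put $\ell=zP-\bar z\bar P$. Then
\[
E/4=P\bar P+U,\qquad U=\mu\,(z^{-2/3}+\bar z^{-2/3}),
\]
for a constant $\mu>0$. Write $X_0=\bar P\partial_z+P\partial_{\bar z}$.

Let $F=F_n+F_{n-1}+\cdots$ be an integral of degree $n\in\{1,2,3\}$, split into
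homogeneous parts. Then
\begin{equation}\label{recursion}
X_0F_n=0,\qquad
X_0F_{j-2}=U_z\,\partial_PF_j+U_{\bar z}\,\partial_{\bar P}F_j ,
\end{equation}
with $F_j=0$ for $j<0$. By Fact B, $F_n=Q(P,\bar P,\ell)$ for a homogeneous
polynomial $Q$. Denote its partial derivatives by $Q_1,Q_2,Q_3$. Since $X_0$
annihilates $P$, $\bar P$ and $\ell$,
\[
X_0\big(\mu z^{-2/3}(Q_1-2zQ_3)\big)=\bar P\,U_z\,\partial_PF_n,\qquad
X_0\big(\mu\bar z^{-2/3}(Q_2+2\bar zQ_3)\big)=P\,U_{\bar z}\,\partial_{\bar P}F_n .
\]
By (\ref{recursion}) and Fact B, there is a polynomial $\Psi$ such that
\begin{equation}\label{second}
P\bar PF_{n-2}=\mu Pz^{-2/3}(Q_1-2zQ_3)+\mu\bar P\bar z^{-2/3}(Q_2+2\bar zQ_3)
+\Psi(P,\bar P,\ell).
\end{equation}

This is a polynomial identity in $P$ and $\bar P$, so we may set $\bar P=0$, which
makes $\ell=zP$. As $z^{-2/3}$ is not a rational function, both $PQ_1-2\ell Q_3$ and
$\Psi$ vanish for $\bar P=0$. Hence $Q(P,0,\ell)$ contains only monomials
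$P^{2m}\ell^m$. In the same way, $Q(0,\bar P,\ell)$ contains only monomials
$\bar P^{2m}\ell^m$, and $\Psi$ vanishes for $P=0$.

It follows that $n=1$ is impossible. If $n=2$, then $Q$ is a multiple of $P\bar P$.
Subtracting a multiple of $E$ lowers the degree, so $F$ is a combination of $1$ and
$E$. If $n=3$, then
\[
Q=\alpha P^2\ell+\beta\bar P^2\ell+P\bar P(\gamma P+\delta\bar P+\varepsilon\ell),
\]
and (\ref{second}) gives
\begin{align*}
F_1={}&\mu z^{-2/3}\big((2\gamma-2\alpha\bar z-\varepsilon z)P
+(\delta-\varepsilon\bar z-2\beta z)\bar P\big)\\
&+\mu\bar z^{-2/3}\big((2\delta+2\beta z+\varepsilon\bar z)\bar P
+(\gamma+\varepsilon z+2\alpha\bar z)P\big)+\Psi/(P\bar P).
\end{align*}
The last term has coefficients polynomial in $z$ and $\bar z$.

By (\ref{recursion}), $U_z\partial_PF_1+U_{\bar z}\partial_{\bar P}F_1=0$. In this
equation, the terms in which the exponent of $z$ is congruent to $2/3$ modulo $\Z$
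add up to a nonzero constant times $z^{-7/3}(2\gamma-2\alpha\bar z-\varepsilon z)$.
Thus $\alpha=\gamma=\varepsilon=0$. The same argument for $\bar z$ gives
$\beta=\delta=0$. So $Q=0$, and $n=3$ is impossible. By analyticity the conclusion
holds on the whole half-plane.

\medskip
\noindent\emph{Step 3: elimination of $u$ and $v$.}
Let $K$ be a Killing tensor of rank $k\leq3$. The fields $Z$, $\partial_u$ and
$\partial_v$ act on the finite-dimensional space of Killing tensors of rank $k$, and
\[
[Z,\partial_u]=-4\partial_u,\qquad [Z,\partial_v]=-2\partial_v .
\]
So $\partial_u$ and $\partial_v$ act nilpotently, and $K$ is polynomial in $u$ and $v$.

On $w=1$ we replace the coordinate $v$ by $J$ and write
\[
K=\sum_{i,j}J^ip_u^{\,j}\,F_{ij}(u,x,p).
\]
Each $F_{ij}$ is analytic, is polynomial in $u$ and $p$, and is a possibly
time-dependent integral of the reduced system. We show that it does not depend on $u$.

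Consider the nonempty open set $\Omega=\{E<0,\ K_4\neq0\}$ in the reduced phase
space. On a common level set of $E$ and $K_4$ in $\Omega$,
\[
p_1^2+p_2^2+x_1^2-x_2^2+|E|\varrho^2=0 .
\]
So the level set is bounded. A limit point with $x_2=0$ would have $x=p=0$, and this
would force $K_4=0$. Hence the level set is a compact subset of $\{x_2>0\}$, and the
trajectories in it exist for all $u$.

Suppose that $F_{ij}=u^eF+(\text{lower powers of }u)$ with $e\geq1$ and $F\neq0$.
Then $F$ is a time-independent integral, and $F_{ij}=u^eF+O(|u|^{e-1})$ along each
trajectory in $\Omega$. Since $F_{ij}$ is constant on it, $F=0$ on $\Omega$. By
analyticity $F=0$ everywhere, a contradiction.

\medskip
\noindent\emph{Step 4: the degrees of the $F_{ij}$.}
On $\{w=1,\ u=0\}$ we have $J=D+2v$. So, for each $j$, the sum
$\sum_i(D+2v)^iF_{ij}$ has degree at most three in $p$.

Fix $j$, and let $e$ be the maximum of $i+\deg F_{ij}$ over the nonzero $F_{ij}$. The
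part of degree $e$ of the sum is $\sum D^iF_{ij}^{\rm top}$, taken over those $i$
which attain the maximum. Here $F_{ij}^{\rm top}$, the part of top degree of
$F_{ij}$, is a Killing tensor of the flat metric $g_0$. Along a nonconstant geodesic
of $g_0$ these tensors are constant, whereas $D=3(zP+\bar z\bar P)$ is a nonconstant
affine function of the parameter. Therefore $\sum D^iF_{ij}^{\rm top}\neq0$, and
$e\leq3$.

By Step 2, every $F_{ij}$ is now a combination of $1$ and $E$. Thus $K$ is a
polynomial in $J$, $p_u$ and $E$ on $w=1$. By homogeneity it is a function of $w$,
$p_u$, $E$ and $J$ on $w\neq0$.
$\hfill\square$

\medskip

In particular, $K_4$ is not a polynomial in Killing tensors of lower rank. This
completes the proof of the Main Theorem.

\begin{remark}\rm
The simplest case of Theorem \ref{th:four} is $(\omega_1,\omega_2)=(1,3)$. It gives
the metric (\ref{main1}) with $c=4/5$ and the irreducible tensor
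$\operatorname{Im}(a_1^3b_2)/w$ of rank three. Resonant monomials such as
$a_1^{\omega_2}b_2^{\omega_1}$ are the classical integrals of the anisotropic
oscillator \cite{JH}. On the spacetime they are reducible, and it is the division by
the null momentum $w$ that makes them irreducible. By Remark \ref{re:product}, vacuum
metrics with an irreducible Killing tensor of any given rank $k\geq3$ exist in every
dimension $n\geq4$.
\end{remark}

\begin{remark}\rm
Parts (i) and (iii) concern irreducibility in the usual algebraic sense. By
Theorem \ref{th:general}, the tensors found there are rational functions of Killing
tensors of ranks one and two. The tensor $K_4$ of part (ii) is a new conserved
quantity in the functional sense as well. It Poisson-commutes with $w$, $p_u$ and
$G$, so it makes the geodesic flow of (\ref{main2}) Liouville integrable. We do not
know whether functional independence can be achieved in four-dimensional vacuum for
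any rank $k\geq3$ other than four.
\end{remark}

\begin{remark}\rm
The four-dimensional waves of Theorem \ref{th:four} have finitely generated
algebras of Killing tensors, because the ideal $\fq_1$ is principal when $d=2$. Our
results do not decide whether finite generation can fail for a four-dimensional
vacuum metric, or for a Riemannian metric.
\end{remark}

\end{document}
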